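\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ret}{\operatorname{ret}}

\title[Statistics of computable quadratic maps]{How badly can Monte Carlo fail? The limiting statistics of computable quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Yampolsky constructed a computable parameter $a$ for which the physical measure of the logistic map $f_a(x)=ax(1-x)$ is not computable. We determine the extent of this phenomenon. We construct polynomial-time computable parameters for which the physical measure is absolutely continuous and the average of \emph{every} non-trivial computable observable is Martin-L\"of random and equivalent to the Halting Problem. Such parameters are dense among those without an attracting or neutral cycle. We also characterize exactly the limiting statistics, convergent or not, of typical itineraries of computable logistic maps.
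\end{abstract}

\maketitle

\section{Introduction}

A chaotic trajectory cannot be predicted far ahead, and so one predicts averages instead. In the Monte Carlo approach one picks an initial condition at random, runs the system, and averages an observable $\varphi$ along the orbit. If the system has a \emph{physical measure} $\mu$ describing almost every orbit, the result tends to $\int\varphi\,d\mu$. One hopes that this number can then be found to any desired precision.

Rojas and Yampolsky showed that this hope can fail already in the family
$$f_a(x)=ax(1-x),\qquad x\in[0,1],\quad a\in(0,4].$$
After a non-constructive argument in \cite{RY20}, they produced in \cite{RY25} a computable parameter $a$ whose physical measure is not computable. Their theorem leaves room for optimism. The measure is a sum of atoms on the cycles of a Cantor repeller, so many averages remain computable: for instance, those of all observables vanishing on the repeller. No bound is given for the time needed to compute $a$. And one may still hope that computability of $a$ puts some useful constraint on the statistics.

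We settle these points. First, we find parameters $a$ for which:
\begin{enumerate}
\item $a$ is computable in polynomial time;
\item the physical measure $\mu$ is absolutely continuous;
\item for every computable observable $\varphi$, the single number $\int\varphi\,d\mu$ solves the Halting Problem and has algorithmically random digits, unless all invariant measures on the attractor give $\varphi$ the same average.
\end{enumerate}
The exception in (3) is unavoidable. Such parameters occur in every open interval which does not consist entirely of maps with an attracting or neutral cycle.

Second, we give the complete list of statistical behaviours of computable logistic maps. To compare different maps, we record only the side of the critical point on which each iterate falls. For computable $a\in(2,4)$, the binary processes arising in this way from physical measures turn out to be exactly the stationary processes which are limit computable and have bounded runs of zeros. We obtain the corresponding list without assuming that a physical measure exists.

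Our construction, like that of \cite{RY25}, rests on the almost restrictive intervals of Johnson \cite{Joh87} and on the work of Hofbauer and Keller \cite{HK90}, who found quadratic maps with no physical measure, or with one on a repelling fixed point. Further singular examples appear in \cite{Ji26}. The principle that typical orbits imitate the critical orbit when there is no absolutely continuous invariant measure comes from \cite{HK90,Kel90}; Lemma~\ref{shadow} is a quantitative form of it. Discontinuity of the physical measure in the parameter was studied by Thunberg \cite{Thu01} and by Dobbs and Todd \cite{DT23}. The latter exhibited, in a model family, absolutely continuous measures which lose part of their mass to a repelling point, and expected the same for quadratic maps. Lemma~\ref{deposit} provides this in an effective form.

On the computational side, non-computable invariant measures were constructed in \cite{GHR11}. Our classification is modelled on that of Hellouin de Menibus and Sablik \cite{HS18} for cellular automata. The recent paper \cite{RY26} treats a different question for the logistic family, the decidability of the set of words occurring in the kneading sequence.

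\section{Preliminaries}

\subsection*{Computability of numbers and of measures}
We refer to \cite{BY08,DoH10} for background. A real number is \emph{computable} if an algorithm, given $s$, approximates it within $2^{-s}$. It is \emph{polynomial-time computable} if this takes time polynomial in $s$. It is \emph{limit computable} if it is the limit of a computable sequence of rationals, and \emph{lower computable} if that sequence can be taken increasing. We write $x\equiv_T y$ if each of $x,y$ is computable with an oracle for the other. A number is \emph{Martin-L\"of random} if it lies in no set $\bigcap U_n$, where the $U_n$ are uniformly effectively open and $|U_n|\le 2^{-n}$. Here and below $|\cdot|$ is Lebesgue measure. Chaitin's number $\Omega\in(0,1)$ is lower computable, Martin-L\"of random, and Turing equivalent to the Halting Problem.

Let $\Sigma=\{0,1\}^{\mathbb N}$, with shift $S$. Two sequences are at distance $2^{-k}$ if their longest common prefix has length $k$. Let $\Sigma_R$ be the set of sequences without $R$ consecutive zeros. For a signed measure $\xi$ on $[0,1]$ or $\Sigma$, we denote by $\|\xi\|$ its total variation, and put
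$$\|\xi\|_*=\sup\Big\{\int\varphi\,d\xi:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
On probability measures this metrizes weak convergence, with diameter at most $1$. A probability measure is \emph{rational} if it has rational weights and sits on finitely many rational points (in $\Sigma$, eventually periodic sequences). Distances between rational measures can be found exactly by linear programming. A probability measure is \emph{computable} if an algorithm approximates it by rational measures to any given precision. Computable sequences of measures are defined in the same way, and their limits are called \emph{limit computable}.

For $\omega\in\Sigma$ let $e_n(\omega)=\frac1n\sum_{k<n}\delta_{S^k\omega}$. Note that
\begin{equation}\label{prefix}
\|e_n(\omega)-e_n(\omega')\|_*\le 1/n\quad\text{if $\omega,\omega'$ share their first $n$ symbols.}
\end{equation}

\subsection*{Statistics of quadratic maps and the statement of the main results}
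Put $c=1/2$ and $c_n(a)=f_a^n(c)$. The points $c_n(a)$, $n\ge1$, are \emph{postcritical}. The \emph{itinerary} $\iota_a(x)\in\Sigma$ has $n$-th symbol $0$ if $f_a^n(x)\le c$, and $1$ otherwise. The \emph{kneading sequence} is $K(a)=\iota_a(c_1(a))$. For a cycle $P$, let $\delta_P$ be the uniform measure on $P$, and let $\nu_P=(\iota_a)_*\delta_P$.

Let $\cR$ be the set of parameters for which all cycles are repelling. A parameter is \emph{Misiurewicz} if $c$ is not periodic but falls on a cycle, which we call the \emph{landing cycle}. We use the following standard facts; see \cite{dMvS93} where no other source is given.

\begin{itemize}
\item[(F1)] If $a\notin\cR$, one cycle attracts almost every point. If $a\in\cR$, then the preimages of $c$ are dense, as are the preperiodic points, and Lebesgue measure is ergodic. Moreover, orbits avoiding a given neighbourhood of $c$ are uniformly expanding and form a null set.
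\item[(F2)] If $a\in\cR$ is not infinitely renormalizable, $f_a$ has an \emph{attractor} $\cA_a$. This is an invariant finite union of closed intervals with postcritical endpoints, which contains $c$ in its interior and is covered by the forward images of any interval. It contains infinitely many cycles, and their measures $\delta_P$ are dense among the invariant probability measures on $\cA_a$ \cite{Blo95,Sig74}.
\item[(F3)] A Misiurewicz parameter $b$ is algebraic, lies in $\cR$, and is not infinitely renormalizable. The map $f_b$ has an absolutely continuous invariant probability measure $\mu_b=\rho_b\,dx$ \cite{Mis81}.
\item[(F4)] (Koebe.) If $h$ is an inverse branch of an iterate of $f_a$ on an open interval $T$, then $|h'|^{-1/2}$ is concave. Hence $|(\log|h'|)'(x)|\le 2/\operatorname{dist}(x,\partial T)$, and $|h'|$ varies by a factor at most $4$ on any interval $Y$ whose $|Y|$-neighbourhood lies in $T$.
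\end{itemize}

A measure $\mu$ is \emph{physical} if $\frac1n\sum_{k<n}\delta_{f_a^k(x)}\to\mu$ for a set of $x$ of positive measure. By (F1) this then holds for almost every $x$, and any absolutely continuous invariant probability measure is the physical measure.

Call a continuous function $\varphi$ \emph{trivial} for $f_a$ if it has the same integral against all invariant probability measures on $\cA_a$. Equivalently, its time averages converge to a constant uniformly on $\cA_a$.

\begin{mainA}
Let $U\subset(0,4)$ be an open interval which meets $\cR$, and let $t\in(0,1)$ be limit computable but not computable. There is a polynomial-time computable $a\in U$ such that $f_a$ has an attractor $\cA_a$ and a physical measure $\mu$ with the following property. For every computable $\varphi:[0,1]\to\mathbb R$ which is not trivial for $f_a$,
$$\int\varphi\,d\mu\ \equiv_T\ t,$$
and $\int\varphi\,d\mu$ is Martin-L\"of random if $t$ is. If $t$ is lower computable, $a$ can be chosen so that, in addition, $\mu$ is absolutely continuous.
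\end{mainA}

The hypotheses on $U$, $\varphi$ and $t$ in the first assertion cannot be relaxed. Indeed, let $a$ be computable, so that its cycles are computable. If $a\notin\cR$, or if $\varphi$ is trivial, then $\int\varphi\,d\mu$ is an average over a cycle, and so is computable. In all cases $\int\varphi\,d\mu=\lim\frac1n\sum_{k<n}\int\varphi\circ f_a^k\,dx$ is limit computable.

\begin{cor}
There is a polynomial-time computable $a$ for which $f_a$ has an absolutely continuous physical measure $\mu$ with the following property. Every moment $\int x^n d\mu$, $n\ge1$, and every probability $\mu(Y)\notin\{0,1\}$ of a rational interval $Y$, is Martin-L\"of random and Turing equivalent to the Halting Problem.
\end{cor}

By (F1), the set of limit points of $e_n(\iota_a(x))$ is the same for almost every $x$. We denote it by $\cV(a)$. The map $f_a$ has a physical measure if and only if $\cV(a)$ is a single point, which we then call its \emph{symbolic law}. For $a\notin\cR$ both properties hold. For $a\in\cR$, the map $\iota_a$ has a uniformly continuous inverse, and is continuous off the preimages of $c$, which no invariant measure charges.

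For $a\le2$ the symbolic law is $\delta_{0^\infty}$, and for $a=4$ it is the fair coin. The remaining parameters are covered by our second result.

\begin{mainB}
For a non-empty set $\cV$ of shift-invariant probability measures on $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\cV=\cV(a)$ for a computable $a\in(2,4)$;
\item $\cV=\cV(a)$ for a polynomial-time computable $a\in(2,4)$;
\item $\cV$ is connected, it is the set of limit points of a computable sequence of probability measures, and for some $R$ all its members are supported on $\Sigma_R$.
\end{enumerate}
In particular, the symbolic laws of the maps $f_a$ with computable $a\in(2,4)$ are exactly the limit computable invariant measures supported on some $\Sigma_R$.
\end{mainB}

\section{Proof of the Main Theorems}

The parameter $a$ will be a limit of Misiurewicz parameters, each obtained from the previous one by creating an almost restrictive interval. If this interval leaks very slowly, it dictates the statistics of typical orbits. If the leak is tuned, it adds a controlled amount of mass to the absolutely continuous measure.

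\subsection{Setting the Stage}

Misiurewicz parameters and their cycles are handled as algebraic numbers. Statements about finitely many iterates are then decidable by Tarski's theorem. We can also compute $\cA_b$ for Misiurewicz $b$: the critical orbit cuts $[0,1]$ into a Markov partition, and $\cA_b$ is the union of the forward images of the two pieces adjacent to $c$. A repelling cycle and its continuation to nearby parameters are denoted by the same letter.

\begin{lemma}\label{dense}
An open interval $U\subset(0,4)$ which meets $\cR$ contains a Misiurewicz parameter.
\end{lemma}

\begin{proof}
This is well known. Let $a_0\in U\cap\cR$ not be Misiurewicz, and take $a_1>a_0$ in $U$ for which $c$ is not periodic. Monotonicity \cite{MT88} and density of hyperbolicity \cite{GS97,Lyu97} give $K(a_0)\prec K(a_1)$ in the kneading order. A preperiodic point of $f_{a_0}$ slightly to the right of $c_1(a_0)$ has an itinerary $\omega$ with $S^n\omega\preceq K(a_0)\prec\omega\prec K(a_1)$ for all $n\ge1$. So $\omega$ is shift-maximal and strictly preperiodic. By the intermediate value theorem of kneading theory, $\omega=K(b)$ for some $b\in(a_0,a_1)$, and this $b$ is Misiurewicz.
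\end{proof}

\begin{definition}
A point $x$ is a \emph{regular preimage} of a cycle $P$ if $f_a^n(x)\in P$ and $(f_a^n)'(x)\ne0$ for some $n$. The cycle is \emph{visible} if its regular preimages are dense in $[0,1]$.
\end{definition}

\begin{lemma}\label{visible}
Let $a\in\cR$, and let $P,O$ be cycles of $f_a$.
\begin{enumerate}
\item[(i)] $P$ is visible if its regular preimages accumulate at $c$, or at a visible cycle, or from both sides at a cycle on which $c$ lands.
\item[(ii)] If regular preimages of $P$ accumulate at a point of $O$ from a given side, the same holds for nearby parameters.
\item[(iii)] If $P$ is visible, then $f_a$ is not infinitely renormalizable and $P\subset\cA_a$. Conversely, a cycle in $\cA_a$ which misses the critical orbit is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $c$ is not periodic, a dense set of points is mapped to $c$ by local diffeomorphisms. Pulling back gives the first case, and the second is similar. In the third case regular preimages accumulate at $c$.

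(ii) The property is witnessed by one regular preimage in a punctured linearization neighbourhood of that point, and this witness persists.

(iii) A visible cycle lies in every forward invariant set with non-empty interior. This applies to $\cA_a$, and to cycles of restrictive intervals, whose periods are therefore bounded. The converse follows from (F2).
\end{proof}

The \emph{cylinders} of depth $n$ are the maximal intervals of monotonicity of $f_a^n$. Let $Z_n(x)$ be the one containing $x$; we ignore the countably many preimages of $c$. Set
$$\Theta_L(a)=\frac1L\sum_{n=1}^L\int_0^1|f_a^n(Z_n(x))|\,dx .$$
Near a Misiurewicz parameter, the number of cylinders of a given depth is constant and their endpoints are continuous algebraic functions of $a$. So $\Theta_L$ is continuous and semialgebraic there.

\subsection{Johnson's Construction in Polynomial Time}\label{johnson}

Fix a Misiurewicz parameter $b<4$ with landing cycle $Q$, and a visible cycle $P$ of $f_b$. We perturb $b$ according to a large integer $N$. The letter $C$ denotes positive constants which are independent of $N$ and can be computed from the given data. ``Large $N$'' means $N\ge C$, and each $o(1)$ has a computable rate. The constants $C_0$, and those implied by $\asymp$, are absolute.

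\subsubsection{The perturbation}
We use the classical rescaling at a Misiurewicz parameter; compare \cite{DH85,EE85}. Let $q=c_l(b)\in Q$, and let $r$ be twice the period of $Q$. For complex $a$ near $b$, let $q(a)$ be the continuation of $q$ and $\lambda(a)=(f_a^r)'(q(a))$. Then $\lambda=\lambda(b)>1$. The entire function
$$\Phi_a(z)=\lim_{n\to\infty} f_a^{rn}\big(q(a)+\lambda(a)^{-n}z\big)$$
satisfies $f_a^r\circ\Phi_a(z)=\Phi_a(\lambda(a)z)$ and $\Phi_a'(0)=1$. Near $(b,c)$ write
$$f_a^l(x)=\Phi_a\big(u(a,(x-c)^2)\big),\qquad u(b,0)=0.$$
Both partial derivatives $u_1,u_2$ of $u$ at $(b,0)$ are non-zero. For $u_2$ this holds because $c$ is not periodic. For $u_1$ it is the transversality theorem of Douady and Hubbard \cite{DH85}, which says that $c_l(a)-q(a)$ has a simple zero at $b$. The limit defining $\Phi_a$ converges at a computable geometric rate on compact sets. Thus $\Phi$ and $u$ are computable holomorphic functions, and Cauchy's estimates make the constants below computable.

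Since preimages of $c$ are dense, we can find $j$ and a real $z_0$ such that $\Psi_a=f_a^j\circ\Phi_a$ satisfies $\Psi_b(z_0)=c$. No orbit of $f_b$ visits $c$ twice, so $\Psi_b'(z_0)\ne0$. Put
$$p=l+rN+j,\qquad D=\lambda^N,\qquad a=b+\alpha/D,\qquad (x-c)^2=v/D.$$
Then, locally uniformly in $(\alpha,v)\in\mathbb C^2$,
$$\Xi_N(\alpha,v):=f_a^p(x)=\Psi_a\big(\lambda(a)^Nu(a,v/D)\big)\longrightarrow\Psi_b(u_1\alpha+u_2v).$$
Choose non-zero rationals $A,B$ and a small rational box $[\alpha_-,\alpha_+]\times[0,v_0]$, with $\alpha_-<z_0/u_1<\alpha_+$, on which $\partial_\alpha\Xi_N/A$ and $\partial_v\Xi_N/B$ lie in $[0.99,1.01]$ for large $N$. Let
$$\Delta=\{x:(x-c)^2\le v_0/D\}.$$
If the box is small enough, then for $\alpha\in[\alpha_-,\alpha_+]$, $x\in\Delta$ and $0<n<p$,
\begin{equation}\label{follow}
|f_a^n(x)-c_n(b)|\le C\lambda^{(n-p)/r},\qquad |f_a^n(x)-c|\ge1/C .
\end{equation}
Indeed, $f_a^{l+rk}(x)=\Phi_a(\lambda(a)^{k-N}z)$ with $z$ close to $z_0$, which gives the first bound. The second follows from the first when $p-n$ is large. For the boundedly many remaining $n$, the point $f^n_a(x)$ is close to a fixed point of $f_b^{-(p-n)}(c)$, and this set does not contain $c$.

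Let $\alpha_N\to z_0/u_1$ solve $\Xi_N(\alpha_N,0)=c$. Introduce coordinates $w,\tau$ by
$$x=c+\frac{w}{BD},\qquad \alpha=\alpha_N+\frac{\tau}{ABD},\qquad |\tau|\le3 .$$
Then $\Delta=\{|w|\le W\}$, where $W^2=B^2v_0D$. The map $g=f_a^p$ becomes on $\Delta$ an even function $G_\tau(w)$ with
\begin{equation}\label{quad}
G_0(0)=0,\qquad \frac{\partial G}{\partial\tau},\ \frac{\partial G}{\partial(w^2)}\in[0.99,1.01].
\end{equation}
From now on $\tau\in[-2.5,-1.5]$. By \eqref{quad}, $G_\tau'\ge3.4$ on $[1.75,W]$. In this interval $G_\tau$ has a unique fixed point $y_\infty(\tau)$, and $y_\infty\le2.25$.

Choose a regular preimage $y_*$ of $P$ under $f_b$ strictly between $c$ and $c+Bv_0/2$. Let $y_0(\tau)$ be the $w$-coordinate of its continuation $y_*(a)$. For large $N$ we have $W<y_0<G_\tau(W)$ and $|y_0'|\le1/2$. Define $y_{i+1}\in[1.75,W]$ by $G_\tau(y_{i+1})=y_i$, so that $y_i$ decreases to $y_\infty$. Differentiating in $\tau$ gives $|y_{i+1}'|\le(|y_i'|+1.01)/3.4$, and similarly for the fixed point. Hence $|y_i'|\le1/2$ for all $i\le\infty$, and
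$$F_i(\tau)=G_\tau(0)+y_i(\tau)\qquad\text{satisfies}\qquad 1/3\le F_i'\le2 .$$
Since $F_\infty(-2.5)<-0.2$ and $F_\infty(-1.5)>0$, the function $F_\infty$ has a unique zero $\tau_\infty>-2.4$. Put
$$d_i=F_i(\tau_\infty)=y_i(\tau_\infty)-y_\infty(\tau_\infty),$$
and call $i\le\infty$ \emph{allowed} if $d_i\le1/30$. We have $d_0\le CD$ and $d_{i+1}\le d_i/3$, so every $i\ge CN$ is allowed. For allowed $i$ we also have $d_{i+1}\ge d_i/5$. Moreover, $F_i$ then has a unique zero $\tau_i$, and
\begin{equation}\label{gap}
\tau_\infty-\tau_i\asymp d_i,\qquad y_i(\tau_i)-y_\infty(\tau_i)=-F_\infty(\tau_i)\asymp d_i .
\end{equation}
Let $b_{N,i}$ be the parameter corresponding to $\tau_i$, and let $J=\{|w|\le y_\infty\}$.

\begin{lemma}\label{perturb}
For large $N$ and allowed $i$, the parameter $b_{N,i}$ is Misiurewicz and differs from $b$. Moreover:
\begin{enumerate}
\item[(a)] $|b_{N,i}-b|\le2^{-N/C}$ and $|b_{N,i}-b_{N,\infty}|\le2^{-i}$.
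\item[(b)] From data of size at most $C$, one can compute $b_{N,i}$ within $2^{-s}$ in time bounded by an absolute polynomial in $C+N+i+s$, with $i$ omitted if $i=\infty$.
\item[(c)] If $i<\infty$, the landing cycle is $P$, and for every $n\ge1$ the measure $e_n(K(b_{N,i}))$ is within $C/n+C/N$ of the segment $[\nu_Q,\nu_P]$.
\item[(d)] $\limsup_{L\to\infty}\Theta_L(b_{N,\infty})\le C/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $i$ the critical $G$-orbit is
\begin{equation}\label{orbit}
0\mapsto-y_i\mapsto y_{i-1}\mapsto\cdots\mapsto y_0 ,
\end{equation}
and for $i=\infty$ it is $0\mapsto-y_\infty\mapsto y_\infty$. So $c$ lands on a repelling cycle. The parameter differs from $b$ because $c_p\in\Delta$. Part (a) follows from \eqref{gap} and the definition of the coordinates.

(b) The data are $l,r,j,A,B$, the box, the algebraic numbers $b,\lambda$, and a polynomial equation with an isolating interval in which $y_*(a)$ is a simple root. The map $f_a^p$ can be evaluated with $O(p)$ guard digits. Find $\alpha_N$ by bisection. For given $\tau$, find $y_\infty$, or successively $y_0,\dots,y_i$, by bisection. Errors contract in this recursion. Finally find $\tau_i$ by bisection. In every bisection the derivative is at least $1/C$ in absolute value, so polynomially many digits suffice.

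(c) By \eqref{follow} and \eqref{orbit}, $K(b_{N,i})$ begins with $i+1$ blocks of length $p$, each agreeing with $K(b)$ in its first $p-C$ symbols. After at most $C$ further symbols it follows the itinerary of $P$. Since $\|e_n(K(b))-\nu_Q\|_*\le C/n$, the first $n'$ positions of a block contribute $n'\nu_Q$ to the unnormalized empirical measure, up to an error $C$. Likewise, the first $n'$ positions after the blocks contribute $n'\nu_P$, up to an error $C$. The first $n$ positions consist of at most $n/p+2$ such pieces.

(d) Here $g(J)=J$, and $\sum_{n<p}|f_a^n(J)|\le C$ by \eqref{follow}. By (F1), almost every $x$ has an iterate $f_a^k(x)$ in the interior of $J$, and $|Z_n(x)|\to0$. Thus $f_a^n(Z_n(x))\subset f_a^{n-k}(J)$ for large $n$. Average over $n$ and apply Fatou's lemma.
\end{proof}

\subsubsection{The inductive scheme}
A \emph{move} from a parameter $\beta$ is a sequence of Misiurewicz parameters $\beta^{(n)}$, $n\ge C$, with two properties. First, $|\beta^{(n)}-\beta|\le2^{-n/C}$. Second, a fixed algorithm computes $\beta^{(n)}$ within $2^{-s}$, from data of size at most $C$, in time bounded by an absolute polynomial in $C+n+s$. By Lemma~\ref{perturb}, $N\mapsto b_{N,\infty}$ is a move from $b$, and for fixed $N$, $i\mapsto b_{N,i}$ is a move from $b_{N,\infty}$. Any computable lower bound on the index can be imposed by increasing $C$.

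\begin{lemma}\label{pad}
Suppose that an algorithm starts from an algebraic $\beta_0$, and for each $k\ge1$ computes a move from $\beta_{k-1}$, taking for $\beta_k$ its term with index $n_k$. The indices can be chosen by the algorithm so that $\lim\beta_k$ exists and is polynomial-time computable.
\end{lemma}

\begin{proof}
This is a padding argument. Let $T_k$ be the total running time when the data and the constant $C_k$ of the $k$-th move have been found. Take $n_k=\max(T_k,C_k^2,4n_{k-1})$, with $n_0=1$. Then $|\beta_k-\beta_{k-1}|\le2^{-\sqrt{n_k}}$.

Given $s$, simulate the algorithm for $(s+2)^2$ steps. This reveals all moves with $n_k\le(s+2)^2$. If $k$ is the last of them, or $k=0$ if there is none, then $\beta_k$ is within $2^{-s-1}$ of the limit. It can be computed within $2^{-s-1}$ in time polynomial in $s$.
\end{proof}

All our constructions have the following form. We produce Misiurewicz parameters $b_k<4$, a shrinking closed rational interval $I$ with the current parameter in its interior, and a growing finite list $O_1,O_2,\dots$ of cycles visible at $b_k$. Stage $k\ge0$ has three parts.

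\begin{itemize}
\item[(S1)] Add to the list all unlisted cycles in $\cA_{b_k}$ of period at most $k$, other than the landing cycle. Add further visible cycles until the list has more than $k$ members. Choose a visible cycle $P_{k+1}$, and list it if it is not yet listed.
\item[(S2)] Shrink $I$ so that $|I|\le2^{-k}$, so that $I$ contains neither $b_{k-1}$ nor any of the first $k$ algebraic numbers other than $b_k$, and so that the following holds throughout $I$. All cycles of period at most $k$ are repelling. Each listed cycle persists, is repelling, stays within $2^{-k}$ of its position at $b_k$, and has a regular preimage within $2^{-k}$ of $c$. Its regular preimages accumulate from both sides at every listed cycle.
\item[(S3)] Apply the perturbation with $b=b_k$ and $P=P_{k+1}$. By one or two moves, pass to $b_{k+1}=b_{N,i}$ with $i<\infty$. We may shrink $I$ further on the way. The indices are large enough to stay in the interior of $I$, and are chosen as in Lemma~\ref{pad}.
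\end{itemize}

Part (S2) is possible by Lemma~\ref{visible}(ii), and is carried out by searching for finitely many witnesses. All listed cycles are visible at $b_{k+1}$ by Lemma~\ref{visible}(i), so the induction continues. A listed cycle $O$ never passes through $c$, so $\nu_O$ does not change.

\begin{lemma}\label{limit}
The limit $a=\lim b_k$ is polynomial-time computable and transcendental. It lies in $\cR$ and has an attractor $\cA_a$. The cycles $O_j$ of $f_a$ are uniformly computable, they lie in $\cA_a$, and the measures $\delta_{O_j}$ are dense among the invariant probability measures on $\cA_a$.
\end{lemma}

\begin{proof}
By (S2), $a$ is transcendental, $a\in\cR$, and the $O_j$ are uniformly computable. Lemma~\ref{pad} gives the time bound. By (S2) and Lemma~\ref{visible}, the $O_j$ are visible at $a$, so $\cA_a$ exists and contains them.

Let $O$ be any cycle visible at $a$. Its regular preimages accumulate at $O_1$, and this persists at $b_k$ for large $k$. So $O$ is visible at these $b_k$, and is eventually listed; note that the landing cycle of $b_k$ is listed for $k\ge1$. Hence at most one cycle in $\cA_a$ is missing from the list. Now use (F2), and the fact that the convex set of invariant measures has no isolated point.
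\end{proof}

\subsection{Prescribing the Limiting Statistics}

\begin{lemma}\label{shadow}
Given a Misiurewicz parameter $b$, a rational $\eps\in(0,1)$ and an integer $M\ge1/\eps$, one can compute a neighbourhood $I'$ of $b$, a rational $\eta>0$, and, for each $L\ge1/\eps$, an integer $m$, with the following property. Let $a\in I'\cap\cR$ and $\Theta_L(a)<\eta$. Then for all $x$ outside a set of measure $\eps$ and all $n\ge m$, the first $n$ symbols of $\iota_a(x)$ split into at most $3n/M$ prefixes of $K(a)$ and at most $8\eps n$ other symbols.
\end{lemma}

\begin{proof}
Choose $\delta<\eps/4$ and $I'$ so that, for $a\in I'$ and $1\le k\le M$, all points within $2\delta$ of $c_k(a)$ have the same first $M$ symbols. Choose $d$ and $\kappa>0$, and shrink $I'$, so that all cylinders of depth $d$ have length in $[\kappa,\delta]$. Put $\eta=\eps\kappa\delta/2$ and $f=f_a$.

Call $n\ge1$ \emph{good} for $x$ if $f^n(Z_n(x))$ contains the $\delta$-neighbourhood of $Z_d(f^nx)$. This depends only on the first $n+d$ symbols of $\iota_a(x)$. If $s+n$ is good for $x$, then $n$ is good for $f^s(x)$. Let $\Gamma_n(x)$ count the good times up to $n$. Then $\int\Gamma_L\,dx\le L\Theta_L(a)/(2\delta)$.

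\smallskip\noindent\emph{Good times are rare.}
Let $s_1$ be the first good time, and $s_{j+1}$ the first one greater than $s_j+L$. Put $X_j=\Gamma_L(f^{s_j}x)/L\in[0,1]$, with $X_j=0$ if $s_j=\infty$. Each $s_j+d$ is a stopping time for the filtration by cylinders. If $\mathcal F_j$ is its $\sigma$-algebra, then $X_j$ is $\mathcal F_{j+1}$-measurable. An atom of $\mathcal F_j$ with $s_j<\infty$ is mapped by $f^{s_j}$ onto a cylinder of depth $d$, with distortion at most $4$ by (F4). Therefore
$$\mathbb E(X_j\mid\mathcal F_j)\le\frac4\kappa\cdot\frac{\Theta_L(a)}{2\delta}\le\eps .$$
By the Azuma--Hoeffding inequality, the set where $X_1+\dots+X_k>2\eps k$ has measure at most $e^{-\eps^2k/2}$. Choose $m\ge\max(L,2M,d/\eps)$ so that the sum of these bounds over $k\ge m/L$ is less than $\eps/2$. Outside a set of measure $\eps/2$ we then have, for all $n\ge m$ and with $k=\lceil n/L\rceil$,
$$\Gamma_n(x)\le\sum_{j\le k}(1+LX_j)\le3\eps Lk\le6\eps n .$$

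\smallskip\noindent\emph{At other times the orbit copies the critical orbit.}
Call an interval of at least $M$ positions a \emph{copy} if $\iota_a(x)$ carries a prefix of $K(a)$ on it. Suppose that $x\in(\delta,1-\delta)$ and that $s\ge d$ is not good. Then $Z_s(x)$ contains neither $0$ nor $1$, and has an endpoint $z$ with $|f^s(z)-f^s(x)|\le2\delta$. We have $f^{s-k}(z)=c$ for some $1\le k\le s$. So the positions $s-k+1,\dots,s-1$ carry the first $k-1$ symbols of $K(a)$. If $k>M$, they form a copy containing $s-1$. If $k\le M$, the agreement lasts for $M$ more symbols, and a copy contains $s$.

Among the first $n$ positions, at most $n/M$ lie in no copy while directly following one. Hence copies cover all but $d+6\eps n+n/M\le8\eps n$ of them. Take a minimal family of copies covering the same positions below $n$. No position lies in three of its members, so it has at most $2(n+M)/M\le3n/M$ members. Truncate each member where the next one begins, and the last one at $n$.
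\end{proof}

\begin{prop}\label{realize}
Part \textup{(S3)} can be performed so that the following holds. If the chosen cycles satisfy $\|\nu_{P_{k+1}}-\nu_{P_k}\|_*\to0$, then $\cV(a)$ is the set of limit points of the sequence $\nu_{P_k}$.
\end{prop}

\begin{proof}
Put $\eps_k=2^{-k-1}$. We define increasing sequences of integers $\ell_k,m_k$, starting from $\ell_{-1}=m_{-1}=0$. At stage $k$, let $C\ge1$ be the constant of Lemma~\ref{perturb} for $b_k$ and $P_{k+1}$. Choose $\ell_k>\max(\ell_{k-1},m_{k-1},C/\eps_k)$. Apply Lemma~\ref{shadow} with $\eps=\eps_k$ and $M=\ell_k/\eps_k$. Shrink $I$ so that $I\subset I'$ and the first $\ell_k$ kneading symbols are constant on $I$.

Move to $b_{N,\infty}$, with $C/N<\min(\eta,\eps_k)$. By Lemma~\ref{perturb}(d), a search finds $L\ge1/\eps_k$ with $\Theta_L(b_{N,\infty})<\eta$. Shrink $I$ so that $\Theta_L<\eta$ on $I$. Let $m_k>m_{k-1}$ be at least the integer $m$ given by Lemma~\ref{shadow}. Then move to $b_{k+1}=b_{N,i}$.

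The sequences $K(a)$ and $K(b_{k+1})$ share their first $\ell_{k+1}$ symbols. So by Lemma~\ref{perturb}(c) and \eqref{prefix}, for $k\ge1$ and $\ell_k\le n\le\ell_{k+1}$,
$$\|e_n(K(a))-\nu_{P_k}\|_*\le3\eps_k+\|\nu_{P_{k+1}}-\nu_{P_k}\|_* .$$
Consequently
$$\gamma_k:=\max_{\ell_k\le n\le\ell_{k+2}}\|e_n(K(a))-\nu_{P_k}\|_*\longrightarrow0 .$$

By the Borel--Cantelli lemma, almost every $x$ satisfies the conclusion of Lemma~\ref{shadow} at all large stages $k$. Let $m_k\le n\le m_{k+1}$, and split the first $n$ symbols of $\iota_a(x)$ accordingly. Prefixes shorter than $\ell_k$ occupy at most $3\eps_kn$ positions. The other prefixes have length between $\ell_k$ and $m_{k+1}<\ell_{k+2}$. Therefore
$$\|e_n(\iota_a(x))-\nu_{P_k}\|_*\le\gamma_k+1/\ell_k+11\eps_k ,$$
and the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
Clearly (2) implies (1).

\smallskip\noindent$(1)\Rightarrow(3)$.
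The set $\cV(a)$ is compact and connected, since $\|e_{n+1}(\omega)-e_n(\omega)\|_*\to0$. On $(0,c]$ the map $f_a$ multiplies each point by at least $a/2>1$. Every orbit in $(0,1)$ eventually stays above $c_2(a)>0$. So its runs of zeros are eventually shorter than some $R=R(a)$, and all members of $\cV(a)$ are supported on $\Sigma_R$.

For each $k$ compute a finite $2^{-k}$-net of rational measures. Output a member $\zeta$ of the $k$-th net, once for this $k$, when it has been verified that
$$\big|\{x:\ \|e_n(\iota_a(x))-\zeta\|_*<2^{1-k}\text{ for some }n\ge k\}\big|>1/2 .$$
This condition is semidecidable, since $a$ is computable. For every $\nu\in\cV(a)$ and every $k$, a measure within $2^{-k}$ of $\nu$ is output. Conversely, suppose that a subsequence of the output tends to $\nu$. Along it $k\to\infty$. The points $x$ lying in infinitely many of the corresponding sets have measure at least $1/2$, and for them $\nu$ is a limit point of $e_n(\iota_a(x))$. So $\nu\in\cV(a)$.

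\smallskip\noindent$(3)\Rightarrow(2)$.
We may assume that $R\ge2$ and that the given sequence $\zeta_s$, $s\ge1$, consists of rational measures. Replace $\zeta_s$ by a nearest measure of a periodic orbit in $\Sigma_R$ of period at most $s$. The limit set is unchanged, because $\operatorname{dist}(\zeta_s,\cV)\to0$ and periodic measures are dense among the invariant measures on $\Sigma_R$ \cite{Sig74}.

Next we make the steps small; compare \cite{HS18}. Let $k(s)$ be the largest $k\le s$ such that $\zeta_s$ and $\zeta_{s+1}$ are joined by a chain in $\{\zeta_k,\dots,\zeta_{s+1}\}$ with steps at most $2/k$. Fix $k$. For large $s$, this finite set comes within $1/(2k)$ of every point of $\cV$, and $\zeta_s,\zeta_{s+1}$ are within $1/(2k)$ of $\cV$. As $\cV$ is connected, such a chain then exists. So $k(s)\to\infty$. Inserting the chains, we obtain a computable sequence $\nu_k$ of periodic measures on $\Sigma_R$, with limit set $\cV$ and with $\|\nu_{k+1}-\nu_k\|_*\to0$.

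For $a=4$, the points with itinerary in $\Sigma_R$ form a hyperbolic set which avoids $c$ and realizes all of $\Sigma_R$. It persists, with the same itineraries, on some interval $[a_1,4]$ with $3<a_1<4$. It contains the fixed point $O_1=\{1-1/a\}$, whose itinerary is $1^\infty$. The itineraries $1^n01\omega$ show that regular preimages of each of its cycles accumulate at $O_1$. They do so from both sides, as the multiplier of $O_1$ is negative.

Let $z_n(a)$ be the $n$-th preimage of $1-1/a$ under the left branch. Then $c_2(4)=0<z_n(4)$, while $c_2(a_1)>z_n(a_1)$ for large $n$. So there is a Misiurewicz parameter $b_0\in(a_1,4)$ with landing cycle $O_1$. By Lemma~\ref{visible}(i), $O_1$ is visible at $b_0$.

Start the scheme from $b_0$, with $I\subset(a_1,4)$ and with $O_1$ on the list. Then every cycle of the hyperbolic set is visible at every $b_k$. So we can choose $P_k$ with $\nu_{P_k}=\nu_k$. Proposition~\ref{realize} and Lemma~\ref{limit} complete the proof.
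\end{proof}

\subsection{Constructing Absolutely Continuous Measures}

We return to the notation of Section~\ref{johnson}. Choose a rational open interval $V$ centred at $c$, and let $2V$ be the concentric interval of twice the length. By \eqref{follow}, we can take $V$ so small that, for large $N$, the interval $2V\subset(0,1)$ misses:
\begin{itemize}
\item the postcritical set of $f_b$;
\item the sets $f_a^n(\Delta)$, $0<n<p$;
\item the point $y_*(a)$ and its forward orbit.
\end{itemize}
For large $N$ we have $\Delta\subset V$. Let $\ret_a$ be the first return time to $V$. For a measure $\sigma$ on $V$ put
$$\cT_a\sigma=\sum_{n\ge0}(f_a^n)_*\big(\sigma|_{\{\ret_a>n\}}\big).$$
Then $(\cT_a\sigma)|_V=\sigma$. For Misiurewicz $a$, Kac's formula gives $\mu_a=\cT_a(\mu_a|_V)$.

Let $\cC$ be the set of measures on $V$ of mass at most $1$ whose density is zero or has a $4/|V|$-Lipschitz logarithm. With the uniform norm on densities, $\cC$ is effectively compact: it is compact, and one can compute finite $\eps$-nets in it.

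For Misiurewicz $a$, the measure $\mu_a$ is the limit of the Ces\`aro averages of the images of Lebesgue measure. So (F4) gives
\begin{equation}\label{koebe}
|(\log\rho_a)'(x)|\le2/\operatorname{dist}(x,\partial T)
\end{equation}
almost everywhere on any open interval $T\subset(0,1)$ free of postcritical points, with $\log\rho_a$ locally Lipschitz, unless $\rho_a$ vanishes on $T$. In particular $\mu_b|_V\in\cC$. Since $\mu_b(V)>0$ by (F1), we have $\rho_b(c)>0$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item[(i)] For $|a-b|\le1/C$ we have $|\{x\in V:\ret_a(x)>n\}|\le Ce^{-n/C}$. The map $(a,\sigma)\mapsto\cT_a\sigma$, for such $a$ and $\sigma\in\cC$, is computable in total variation.
\item[(ii)] From $b$ one can compute $\rho_b$ in $L^1$, and uniformly on $V$.
\item[(iii)] Given $\eps>0$, one can compute $\eps'>0$ with the following property. If $\sigma\in\cC$ and $\|(f_b)_*\cT_b\sigma-\cT_b\sigma\|_*<\eps'$, then the density of $\sigma$ is uniformly $\eps$-close to $\|\cT_b\sigma\|\,\rho_b$ on $V$.
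\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Lambda_n(a)=\sup_x\sum_y|(f_a^n)'(y)|^{-1}$, where $y\in f_a^{-n}(x)$ and $y,\dots,f_a^{n-1}(y)\notin V$. This is submultiplicative in $n$, and upper semicontinuous and semialgebraic in $a$. It bounds the measure of the set of points avoiding $V$ for $n$ steps.

By expansion and bounded distortion away from $c$, $\Lambda_n(b)$ is at most a constant times the measure of the set avoiding $\frac12V$ for $n$ steps. So $\Lambda_n(b)\to0$ by (F1). A search finds $n$ and a neighbourhood of $b$ on which $\Lambda_n<1/2$. Together with $|f_a^{-1}(E)|\le C|E|^{1/2}$, this gives the tail bound.

The series for $\cT_a\sigma$ therefore converges at a computable rate. Each term is computable: after discarding small neighbourhoods of the critical points of $f_a^n$ and of the preimages of $\partial V$, it is a push-forward by finitely many diffeomorphisms.

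(ii) If $\cT_b\sigma$ is invariant, it is a multiple of $\mu_b$. So $\mu_b|_V$ is the only $\sigma\in\cC$ for which $\cT_b\sigma$ is invariant and has mass $1$. The unique zero of a computable function on an effectively compact set is computable.

(iii) The set where the conclusion holds strictly, and the sets where $\|(f_b)_*\cT_b\sigma-\cT_b\sigma\|_*>1/n$, form an effective open cover of $\cC$. Find a finite subcover.
\end{proof}

The next lemma adds a controlled mass near the landing cycle $Q$, and leaves the rest of the measure almost untouched.

\begin{lemma}\label{deposit}
There is an absolute constant $C_1$ with the following property. Given $b$, $P$ and rationals $s,\eps>0$, one can compute a move $N\mapsto a=b_{N,i(N)}$ from $b$, with $i(N)<\infty$, and for each of its terms a rational $s'\in[s/C_1,s]$, such that
$$\|(1+s')\mu_a-\mu_b\|\le s'+\eps,\qquad \|(1+s')\mu_a-\mu_b-s'\delta_Q\|_*\le\eps .$$
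\end{lemma}

\begin{proof}
Let $s_0$ be a small absolute multiple of $s$, to be fixed at the end. We have $|J|\asymp1/(|B|D)$, and $d_i/d_{i+1}\in[3,5]$ for allowed $i$. So for large $N$ we can find, in polynomial time, an allowed $i=i(N)\le CN$ with
\begin{equation}\label{tune}
p\,\rho_b(c)\,|J|/\sqrt{d_i}\asymp s_0 .
\end{equation}
This uses $\rho_b(c)$ only up to a factor of $2$. By Lemma~\ref{perturb}, we obtain a move. Write $f=f_a$, $g=f^p$ and $\mu=\mu_a$.

\smallskip\noindent\emph{Step 1: the incoming mass.}
Let $\sigma=\big(g_*(\mu|_{[0,1]\setminus\Delta})\big)|_V$. By invariance,
\begin{equation}\label{balance}
\mu(E)=\sigma(E)+\mu(\Delta\cap g^{-1}E)\qquad\text{for }E\subset V.
\end{equation}
We claim that $\sigma\in\cC$. Let $Z$ be a component of $f^{-(n+p)}(2V)$. Since $g(\partial\Delta)$ misses $2V$, the set $f^n(Z)$ is contained in $\Delta$ or disjoint from it. Suppose that $f^k(z)=c$ for some $z\in Z$ and $k<n+p$. Then $c_{n+p-k}(a)\in2V$, so $n+p-k\in\{p,2p,\dots,ip\}$ by \eqref{orbit} and the choice of $V$. Hence $f^n(z)=c_{n-k}(a)\in\Delta$. So every $Z$ with $f^n(Z)\cap\Delta=\emptyset$ is mapped diffeomorphically onto $2V$. The claim follows from (F4), by summing over these $Z$ and averaging over $n$. In particular, $\sigma(E)\le C|E|$.

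\smallskip\noindent\emph{Step 2: the mass of $J$.}
Let $H=\{w\in J:G(w)<-y_\infty\}$ be the hole through which orbits leave $J$, and let $J'=\{|w|\le3/2\}$. By \eqref{quad} and \eqref{gap}, $|H|\asymp\sqrt{d_i}\,|J|$, and $H\subset J'$ for large $N$. Taking $E=J$ in \eqref{balance} gives $\mu(H)=\sigma(J)$. The interval $J$ contains no postcritical point. So by \eqref{koebe},
$$\rho_a\asymp\bar\rho:=\sigma(J)/|H|\qquad\text{on }J'.$$

For $E\subset V$ put $E_0=E$ and $E_{k+1}=(\Delta\setminus J')\cap g^{-1}E_k$. On both components of $\Delta\setminus J'$ we have $|g'|\ge2.9$, so $|E_k|\le0.7^k|E|$ and $\mu(E_k)\to0$. Also $|J'\cap g^{-1}E_k|\le C_0\sqrt{|J||E_k|}$ by \eqref{quad}. Iterating \eqref{balance}, we get
$$\mu(E)=\sum_{k\ge0}\big(\sigma(E_k)+\mu(J'\cap g^{-1}E_k)\big)\le C|E|+C_0\bar\rho\sqrt{|J||E|}.$$
Take $E=J$, and use $\mu(J')\le\mu(J)\le1$. This yields
\begin{equation}\label{massJ}
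\bar\rho|J|/C_0\le\mu(J)\le C_0\bar\rho|J|+C|J|,
\end{equation}
and then
\begin{equation}\label{holder}
\mu(E)\le C\sqrt{D|E|}\qquad\text{for all }E\subset V.
\end{equation}

\smallskip\noindent\emph{Step 3: the outgoing mass is negligible.}
The set $\Delta\setminus J$ is partitioned into the sets $U_k$, $k\ge1$, of its points which leave $\Delta$ after exactly $k$ iterations of $g$. We have $|U_k|\le0.7^k$. For fixed $k$, the sets $(g|_\Delta)^{-n}U_k$, $n\ge0$, are disjoint. So iterating \eqref{balance} gives $\mu(U_k)\le\sigma(\Delta)\le CD^{-1/2}$. Using this for $k\le CN$, and \eqref{holder} for larger $k$, we get $\mu(\Delta\setminus J)\le CND^{-1/2}$.

Let $\chi=(\mu-\sigma)|_{V\setminus J}$. By \eqref{balance}, $0\le\chi\le\mu$ and
$$\|\chi\|\le\mu(H)+\mu(\Delta\setminus J)\le CND^{-1/2}.$$
By \eqref{holder} and Lemma~\ref{tower}(i),
$$\|\cT_a\chi\|\le\sum_{n\ge0}\min\big(CND^{-1/2},\,CD^{1/2}e^{-n/C}\big)\le CN^2D^{-1/2}=o(1).$$

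\smallskip\noindent\emph{Step 4: conclusion.}
On $J$ the return time is $p$. So $\xi=\cT_a(\mu|_J)$ has mass $\theta=p\mu(J)\le1$, and $\|\cT_a(\sigma|_J)\|=p\sigma(J)=o(1)$. By \eqref{follow},
$$\|\xi-\theta\delta_Q\|_*\le C\mu(J)\le C/p .$$
Apply $\cT_a$ to the identity $\mu|_V=\sigma+\mu|_J+\chi-\sigma|_J$. By Lemma~\ref{tower}(i), we may replace $\cT_a\sigma$ by $\cT_b\sigma$ at a cost $o(1)$. Thus
$$\|\mu-\cT_b\sigma-\xi\|=o(1).$$
The measure $\mu$ is $f_a$-invariant and $\delta_Q$ is $f_b$-invariant. Hence $\|(f_b)_*\cT_b\sigma-\cT_b\sigma\|_*=o(1)$. Also $\|\cT_b\sigma\|=1-\theta+o(1)$. By Lemma~\ref{tower}(iii), the density of $\sigma$ is $(1-\theta)\rho_b+o(1)$, uniformly on $V$. It follows that
\begin{equation}\label{split}
\|\mu-(1-\theta)\mu_b-\xi\|=o(1).
\end{equation}
It also follows, by \eqref{tune}, that
$$p\bar\rho|J|\asymp\frac{\sigma(J)}{|J|}\cdot\frac{p|J|}{\sqrt{d_i}}\asymp s_0\big(1-\theta+o(1)\big).$$
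Since $p|J|=o(1)$, \eqref{massJ} now gives
$$s_0(1-\theta)/C_0-o(1)\le\theta\le C_0s_0(1-\theta)+o(1).$$
So $\theta/(1-\theta)\asymp s_0$ for large $N$. Fix $s_0$ and $C_1$ so that this ratio lies in $[2s/C_1,s/2]$. It is computable, by Lemma~\ref{tower}(ii) applied to $a$. Take for $s'$ a close rational approximation of it, and divide \eqref{split} by $1-\theta$.
\end{proof}

\subsection{Proof of Main Theorem A and of the Corollary}

Start the scheme from a Misiurewicz parameter $b_0\in U$, given by Lemma~\ref{dense}, with $I\subset U$. We first arrange that $f_a$ has a physical measure of the form
\begin{equation}\label{form}
\mu=(1-t)\Big(\zeta+\sum_{j\ge1}t^j\delta_{O_j}\Big),
\end{equation}
where $\zeta$ is a finite signed measure against which the integrals of computable functions are uniformly computable. Let $t_k\in(0,1)$ be a computable sequence of rationals tending to $t$.

\subsubsection{The limit computable case}
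At stage $k$ choose a visible cycle $P_{k+1}$ such that $\nu_{P_{k+1}}$ is within $2^{-k}$ of the normalization of $\nu_{O_1}+\sum_{j=1}^kt_k^j\nu_{O_j}$. Such a cycle exists by (F2) and Lemma~\ref{visible}(iii), since $(\iota_{b_k})_*$ is continuous on invariant measures. It is found by search. By Proposition~\ref{realize}, $f_a$ has the symbolic law $(1-t)(\nu_{O_1}+\sum_{j\ge1} t^j\nu_{O_j})$. So \eqref{form} holds with $\zeta=\delta_{O_1}$.

\subsubsection{The lower computable case}
Take $t_k$ strictly increasing. Perform (S3) by means of Lemma~\ref{deposit}, choosing the cycles so that each $O_j$ occurs infinitely often among the $P_k$. At stage $0$ the values of $s,\eps$ are arbitrary. For $k\ge1$ the landing cycle of $b_k$ is $P_k$.

We define rational multiples $\tilde\mu_k$ of $\mu_{b_k}$, starting from $\tilde\mu_1=\mu_{b_1}$, and keep for each $O_j$ a credit, initially zero. At stage $k\ge1$, let $P_k=O_j$, and let $r_k$ be $t_k^j$ minus the credit of $O_j$. Apply Lemma~\ref{deposit} with $s=r_k/\|\tilde\mu_k\|$ and $\eps=2^{-k}/\|\tilde\mu_k\|$. After rescaling, we get $s_k\in[r_k/C_1,r_k]$ and a multiple $\tilde\mu_{k+1}$ of $\mu_{b_{k+1}}$, of mass $\|\tilde\mu_k\|+s_k$, with
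$$\|\tilde\mu_{k+1}-\tilde\mu_k\|\le s_k+2^{-k},\qquad \|\tilde\mu_{k+1}-\tilde\mu_k-s_k\delta_{P_k(b_k)}\|_*\le2^{-k}.$$
Add $s_k$ to the credit of $O_j$. The credit is then at most $t_k^j$, so all the $r_k$ are positive.

The credit of $O_j$ is increasing and bounded, so its increments $s_k$ tend to zero. Since $r_k\le C_1s_k$, the credit tends to $t^j$. Therefore $\sum s_k=t/(1-t)$. So $\tilde\mu_k$ converges in total variation to an absolutely continuous $f_a$-invariant measure $\tilde\mu$ of mass $1/(1-t)$. Its normalization $\mu$ is the physical measure of $f_a$. Formula \eqref{form} holds with
$$\zeta=\tilde\mu-\sum_{j\ge1}t^j\delta_{O_j(a)}=\mu_{b_1}+\sum_{k\ge1}\big(\tilde\mu_{k+1}-\tilde\mu_k-s_k\delta_{P_k(a)}\big).$$
The terms of the last series are uniformly computable by Lemma~\ref{tower}(ii). By (S2), the $k$-th term has $\|\cdot\|_*$-norm at most $2^{1-k}$. So we can integrate rational piecewise linear functions against $\zeta$. Since $\|\zeta\|<\infty$, we can integrate all computable functions.

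\subsubsection{Reading $t$ from an average}
Let $\varphi$ be computable. Put $\varphi_0=\int\varphi\,d\zeta$, and $\varphi_j=\int\varphi\,d\delta_{O_j}$ for $j\ge1$. This is a bounded computable sequence, and \eqref{form} says that
$$\int\varphi\,d\mu=F(t),\qquad\text{where}\quad F(z)=(1-z)\sum_{j\ge0}\varphi_jz^j .$$
The function $F$ is computable and analytic in the unit disc. It is constant only if all the $\varphi_j$ are equal, and in that case $\varphi$ is trivial by Lemma~\ref{limit}.

Suppose that $F$ is not constant. The zeros of $F'$ are isolated, hence computable, so $F'(t)\ne0$. On a small rational interval around $t$, the function $F$ is then a computable bi-Lipschitz homeomorphism with a computable inverse. Such a map preserves Turing degrees and Martin-L\"of randomness. This proves Main Theorem A. \qed

\begin{proof}[Proof of the Corollary]
Take $t=\Omega$ and use the absolutely continuous construction. Start from the parameter $b_0$ in the proof of Main Theorem B, with $R=2$. List the fixed point $1-1/a$ as $O_1$ and the cycle of period two as $O_2$.

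The difference between the averages of $x^n$ over $O_1$ and $O_2$ is a rational function of $a$ with rational coefficients. It tends to $1/2$ as $a\to\infty$, so it does not vanish at our transcendental parameter. Hence $x^n$ is not trivial.

Now let $Y$ be a rational interval. As $a$ is transcendental, no rational point of $(0,1)$ is periodic. So the numbers $\varphi_j=\delta_{O_j}(Y)$ are uniformly computable. For rational $\bar t\in(t,1)$, the measure
$$\zeta+\sum_{j\ge1}\bar t^{\,j}\delta_{O_j}=\tilde\mu+\sum_{j\ge1}(\bar t^{\,j}-t^j)\delta_{O_j}$$
is positive, computable, and has no atom on $\partial Y$. Its value on $Y$ is therefore computable, and so is $\varphi_0=\zeta(Y)$. The preceding argument applies to $\mu(Y)=F(t)$, unless all the $\varphi_j$ are equal. In that case $\mu(Y)=\varphi_1\in\{0,1\}$.
\end{proof}

\section{Conclusion}

Knowing the parameter of a logistic map, even in polynomial time, constrains its symbolic statistics only through the elementary conditions of Main Theorem B. Neither the existence of an invariant density nor a careful choice of observable restores computability. For the maps of Main Theorem A, a computable observable has a computable average only if all orbits on the attractor already agree on its value.

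Our parameters are transcendental, and the method depends on the freedom to adjust them infinitely many times. We do not know whether a logistic map with a \emph{rational} parameter can have a non-computable physical measure.

\end{document}
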